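\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
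\DeclareMathOperator{\gr}{gr}

\title[Minimal embeddings of $\GL$-varieties]{Minimal embeddings and the singular locus\\ of a $\GL$-variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiu, Danelon, and Snowden proved that seven notions of non-singularity agree at every point of a $\GL$-variety. We give a short proof of their theorem that needs only classical commutative algebra and the basic properties of polynomial representations. The main step is to embed a neighborhood of an arbitrary point into the product of a smooth variety and an affine space without enlarging the tangent space at that point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The usual tests for smoothness can disagree on an infinite dimensional scheme. Chiu, Danelon, and Snowden \cite{CDS} recently showed that they agree on $\GL$-varieties. Their proof draws on much of the structure theory of these varieties \cite{polygeom, imgclosure, CDD, Snowden}. In this paper, we prove the same theorem without that theory.

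\subsection{The singular locus}

Let $k$ be a field of characteristic~0 and let $\GL=\bigcup_n \GL_n(k)$. A \defn{$\GL$-variety} is a reduced closed $\GL$-stable subscheme $X$ of an affine space $\bA(V)=\Spec(\Sym(V))$, where $V$ is a finite length polynomial representation of $\GL$. It is an inverse limit of finite dimensional varieties $X_n=X\{k^n\}$; see \S \ref{s:gl}. Its \defn{singular locus} $X_{\sing}$, introduced in \cite{CDD}, is the closed $\GL$-subvariety that gives the singular locus of $X_n$ for each large $n$.

\subsection{Main results}

Our goal is the following result, which is the main theorem of \cite{CDS}. The terms in (b)--(d) are defined in \S \ref{ss:defs}, and $G(n) \cong \GL$ is the block subgroup acting on the coordinates after the first $n$.

\begin{maintheorem} \label{mainthm}
For any scheme-theoretic point $x$ of a $\GL$-variety $X$, the following are equivalent:
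\begin{enumerate}[(a)]
\item $x$ does not lie in $X_{\sing}$.
\item $\cO_{X,x}$ is regular.
\item $\cO_{X,x}$ has the jet lifting property.
\item $\cO_{X,x}$ is formally smooth over $k$.
\item $\cO_{X,x}$ is a localization of a polynomial ring $B[t_i]_{i \in I}$ over a smooth $k$-algebra $B$.
\item $x$ has a non-singular elementary neighborhood. That is, for some $n$, it has a $G(n)$-stable open neighborhood equivariantly isomorphic to $Y \times \bA(W)$, where $Y$ is a smooth affine variety with trivial action and $W$ is a finite length polynomial representation of $G(n)$.
\item $\Omega_{X,x}$ is a flat $\cO_{X,x}$-module.
\end{enumerate}
\end{maintheorem}

We organize the proof so that the only difficult implication is (b)~$\Rightarrow$~(f). We deduce it from a statement that holds at every point, singular or not.

\begin{maintheorem} \label{mainthm2}
Let $x$ be a point of a $\GL$-variety $X$. For some $n$, there is a $G(n)$-invariant function $h$ with $h(x) \ne 0$ and a $G(n)$-equivariant closed embedding $X[1/h] \to Y \times \bA(W)$, with $Y$ and $W$ as in (f), that is an isomorphism on tangent spaces at $x$.
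\end{maintheorem}

Here is the idea. Let $z$ be the point obtained from $x$ by setting to zero every coordinate that involves an index greater than $n$. At $z$, the graded Nakayama lemma gives an embedding of the required kind. Both $x$ and $z$ lie in the orbit closure of $x$, and for large $n$ both lie in an open subset of it over which $\Omega_X$ restricts to a free module. It follows that the embedding constructed for $z$ also works for $x$. If $x$ is regular, then $X$ and the ambient space have the same tangent cone at $x$, and so they coincide near $x$.

\subsection{Related work}

The proof of Theorem~\ref{mainthm} in \cite{CDS}, which is the only one we know of, has three substantial parts.
\begin{itemize}
\item The implication (a)~$\Rightarrow$~(f) is an induction on the ambient representation. It uses the embedding theorem of \cite{polygeom}, a dimension estimate from \cite{CDD}, and the theory of embedding codimension \cite{CdFD}.
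\item The implication (b)~$\Rightarrow$~(a) is proved at $\GL$-fixed points using the shift theorem \cite{polygeom} and equivariant generic freeness \cite{Snowden}. It is extended to all points by applying the $\GL$-version of Chevalley's theorem \cite{polygeom} to jet spaces.
\item The equivalence of (a) and (g) comes from a theorem on flat loci, which depends on the Krull intersection theorem for $\GL$-algebras \cite{imgclosure}.
\end{itemize}
Of these ingredients we keep only generic freeness, in a weaker, non-equivariant form. We derive that form directly from Grothendieck's lemma in \S \ref{ss:genfree}. Our argument treats all points at once, and it does not use that $X$ is reduced.

Several ideas are borrowed. Generic freeness is already applied along an orbit closure in \cite[\S 5.2, \S 6.3]{CDS}, and the argument for (c)~$\Rightarrow$~(b) is the one in \cite[\S 3.4]{CDS}. The implication (g)~$\Rightarrow$~(b) uses the classical device of differentiating a relation of least degree. Lemma~\ref{lem:finite} is an equivariant form of a construction familiar from the Bia\l ynicki-Birula decomposition \cite{BB}. In \S \ref{ss:genfree}, we apply Grothendieck's lemma to an associated graded module, following Quillen \cite{Quillen}. Power sums are used in a similar way to prove finiteness results for tensor modules over Lie algebras of vector fields; see \cite{FKK}.

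\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=1.9cm,leftmargin=!]
\item[ $\kappa(x)$ ] the residue field at a point $x$
\item[ $M(x)$ ] the fiber $M \otimes_R \kappa(x)$ of an $R$-module $M$ at $x \in \Spec(R)$
\item[ $\Omega_R$ ] the module of K\"ahler differentials of $R$ over $k$
\item[ $P_n$ ] the $G(n)$-invariants of a polynomial representation $P$
\item[ $P_+$ ] the part of $P$ of positive $G(n)$-degree, for a specified $n$
\end{description}
Unadorned tensor products are over $k$.

\section{Background on $\GL$-varieties} \label{s:gl}

In this section, we fix definitions and prove the form of generic freeness that we need.

\subsection{Polynomial representations}

Let $\bV=\bigcup_n k^n$. A \defn{polynomial representation} of $\GL$ is a subquotient of a direct sum of representations $\bV^{\otimes r}$. We use the following standard facts; see \cite{expos, polygeom}.

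Polynomial representations form a semi-simple category. Each simple object is a summand of some $\bV^{\otimes r}$ and has endomorphism ring $k$. Every polynomial representation $P$ is the value at $\bV$ of a direct sum of Schur functors $U \mapsto P\{U\}$, and this correspondence is an equivalence of tensor categories.

The restriction of $P$ to $G(n)$ is again polynomial, and it has finite length if $P$ does. It is graded by $G(n)$-degree, compatibly with equivariant maps and tensor products. The degree~0 part is $P_n=P^{G(n)}=P\{k^n\}$, so that $P=P_n \oplus P_+$. The space $P_n$ is a polynomial representation of $\GL_n$, finite dimensional if $P$ has finite length, and $P=\bigcup_n P_n$.

\subsection{$\GL$-algebras}

A \defn{$\GL$-algebra} is a commutative $k$-algebra $A$ on which $\GL$ acts by automorphisms, making it a polynomial representation. A \defn{$\GL$-module} over $A$ is an equivariant $A$-module that is a polynomial representation. An algebra or module is \defn{finitely $\GL$-generated} if some finite length subrepresentation generates it. Thus $\GL$-varieties are the spectra of the reduced finitely $\GL$-generated $\GL$-algebras.

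Suppose that $A$ is generated by a finite length subrepresentation $V$. Then $A_n$ is generated by $V_n$, so it is a finitely generated $k$-algebra. Also, $\Omega_A$ is a quotient of $A \otimes V$, so it is a finitely $\GL$-generated $\GL$-module. For $X=\Spec(A)$, we put $X_n=\Spec(A_n)$ and write $x_n \in X_n$ for the image of $x \in X$.

\subsection{The singular locus} \label{ss:sing}

Let $X$ be a $\GL$-variety and let $\fa$ be the ideal of $X_{\sing}$. By definition, $\fa_m$ cuts out the singular locus of $X_m$ for $m \gg 0$. Since $\fa$ is the increasing union of the $\fa_m$, we have
\begin{equation} \label{eq:sing}
x \notin X_{\sing} \iff \text{$X_m$ is smooth at $x_m$ for all $m \gg 0$.}
\end{equation}
We work only with the condition on the right. The existence of $X_{\sing}$, proved in \cite{CDD}, therefore plays no role in our argument; we recover it in \S \ref{ss:app}.

\subsection{Generic freeness} \label{ss:genfree}

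We use Grothendieck's lemma in the following form, which has no noetherian hypothesis \cite[Tag~051T]{stacks}. See \cite{Blechschmidt} for an elementary proof.

\begin{theorem} \label{thm:groth}
Let $D$ be a domain and let $N$ be a finitely generated module over a polynomial ring $D[T_1, \ldots, T_r]$. Then $N[1/f]$ is a free $D[1/f]$-module for some non-zero $f \in D$.
\end{theorem}

The next proposition is a weak form of \cite[Theorem~3.3]{Snowden}.

\begin{proposition} \label{prop:genfree}
Let $D$ be a $\GL$-algebra that is a domain, and let $M$ be a finitely $\GL$-generated $\GL$-module over $D$. Then $M[1/f]$ is a free $D[1/f]$-module for some non-zero $f \in D$.
\end{proposition}

\begin{proof}
Identify $\bV$ with $k[t]$. For $j \ge 1$ and a polynomial representation $P$, let $\delta_j \colon P \to P$ be the coefficient of $\epsilon$ in $P\{1+\epsilon t^j\}$, where $\epsilon \in k$ and $1+\epsilon t^j$ acts on $\bV$ by multiplication. The operator $\delta_j$ commutes with equivariant maps and obeys the Leibniz rule on tensor products. On $\bV^{\otimes r}=k[t_1, \ldots, t_r]$ it is multiplication by $t_1^j+\cdots+t_r^j$. The first $r$ power sums generate the ring of symmetric polynomials, so $\bV^{\otimes r}$ is a finitely generated module over $k[\delta_1, \ldots, \delta_r]$.

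Choose an equivariant map $\pi \colon V \to M$ whose image generates $M$, where $V$ is a finite direct sum of tensor powers of $\bV$, say with exponents at most $r$. Letting $T_j$ act by $1 \otimes \delta_j$ makes $D \otimes V$ a finitely generated $D[T_1, \ldots, T_r]$-module. Grade $V$ by total degree in the variables $t_i$. Let $F_s \subset M$ be the $D$-submodule generated by the $\pi(v)$ with $\deg(v) \le s$, so that $F_{-1}=0$ and $M=\bigcup_s F_s$. Then $\pi$ induces a $D$-linear surjection
\begin{displaymath}
D \otimes V \to N=\bigoplus_{s \ge 0} F_s/F_{s-1}.
\end{displaymath}
For $a \in D$ and $v \in V$ of degree $s$, we have
\begin{displaymath}
\delta_j(a \, \pi(v)) = a \, \pi(\delta_j v) + \delta_j(a) \, \pi(v).
\end{displaymath}
The first term lies in $F_{s+j}$ and the second in $F_s \subset F_{s+j-1}$. Thus $\delta_j$ induces an operator of degree $j$ on $N$, and our surjection intertwines it with $1 \otimes \delta_j$. So $N$ is a quotient of $D \otimes V$ as a $D[T_1, \ldots, T_r]$-module.

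By Theorem~\ref{thm:groth}, $N[1/f]$ is free over $D[1/f]$ for some $f \ne 0$. Its summands $(F_s/F_{s-1})[1/f]$ are then projective. Hence the filtration of $M[1/f]$ splits, and $M[1/f] \cong N[1/f]$.
\end{proof}

\section{Some commutative algebra}

In this section, we prove two propositions about $k$-algebras that need not be noetherian. No group action is involved.

\subsection{Definitions} \label{ss:defs}

Let $R$ be a local $k$-algebra with maximal ideal $\fm$ and residue field $\kappa$.

\begin{definition}
We say that $R$ is \defn{regular} if the surjection
\begin{displaymath}
\gamma \colon \Sym_{\kappa}(\fm/\fm^2) \to \gr(R)=\bigoplus_{j \ge 0} \fm^j/\fm^{j+1}
\end{displaymath}
is injective. An \defn{$m$-jet} is a local $k$-algebra map $R \to K[t]/(t^{m+1})$, with $K$ a field extension of $k$. We say that $R$ has the \defn{jet lifting property} if, for all $m \ge 0$, each $m$-jet lifts to an $(m+1)$-jet with the same $K$. We say that $R$ is \defn{formally smooth} if $k$-algebra maps out of $R$ lift along all surjections of $k$-algebras with square-zero kernel.
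\end{definition}

In characteristic~0, every field extension is formally smooth \cite[Tag~0322]{stacks}. We may therefore fix an isomorphism of $k$-algebras
\begin{equation} \label{eq:split}
R/\fm^2 \cong \kappa \oplus \fm/\fm^2.
\end{equation}
Projection to the second summand is a $k$-derivation $R \to \fm/\fm^2$ extending the quotient map on $\fm$. Consequently,
\begin{equation} \label{eq:inj}
d \colon \fm/\fm^2 \to \Omega_R/\fm \Omega_R \quad \text{is injective.}
\end{equation}

\subsection{Comparison}

We first give two criteria for regularity.

\begin{proposition} \label{prop:compare}
If $R$ has the jet lifting property, or if $\Omega_R$ is flat, then $R$ is regular.
\end{proposition}

\begin{proof}
Suppose $\ker(\gamma) \ne 0$, and let $e \ge 2$ be the least degree in which it is non-zero. Then there are $y_1, \ldots, y_r \in \fm$, linearly independent modulo $\fm^2$, and a form $F \in R[T_1, \ldots, T_r]$ of degree $e$, with non-zero reduction $\bar{F}$ modulo $\fm$, such that $F(y) \in \fm^{e+1}$.

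Assume that jets lift. As $\kappa$ is infinite, there is $a \in \kappa^r$ with $\bar{F}(a) \ne 0$. By \eqref{eq:split}, the residue map lifts to a 1-jet $R \to \kappa[t]/(t^2)$ with $y_i \mapsto a_i t$. Lift this to an $e$-jet. The $e$-jet kills $\fm^{e+1}$ but sends $F(y)$ to $\bar{F}(a)t^e \ne 0$, a contradiction.

Assume instead that $\Omega=\Omega_R$ is flat. Applying $d$ to $F(y) \in \fm^{e+1}$ gives
\begin{displaymath}
\sum_i (\partial_i F)(y) \, dy_i \in \fm^e \Omega,
\end{displaymath}
because the terms that come from differentiating coefficients of $F$ lie in $\fm^e \Omega$. By flatness,
\begin{displaymath}
\fm^{e-1}\Omega/\fm^e\Omega = (\fm^{e-1}/\fm^e) \otimes_{\kappa} \Omega/\fm\Omega,
\end{displaymath}
and by \eqref{eq:inj} the $dy_i$ are linearly independent in $\Omega/\fm\Omega$. Hence $(\partial_i F)(y) \in \fm^e$ for each $i$. The minimality of $e$ forces $\partial_i \bar{F}=0$ for each $i$, which is impossible in characteristic~0.
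\end{proof}

\subsection{Regular quotients}

In a smooth irreducible variety, a proper closed subscheme cannot be regular at a point where it has the full tangent space. This remains true after adjoining infinitely many variables.

\begin{proposition} \label{prop:rigid}
Let $B$ be a finitely generated $k$-algebra that is a domain, let $J$ be an ideal of a polynomial ring $S=B[t_i]_{i \in I}$, and let $x \in \Spec(S/J)$. Suppose that $\Omega_S(x) \to \Omega_{S/J}(x)$ is an isomorphism and that the local ring of $S/J$ at $x$ is regular. Then $J=0$.
\end{proposition}

\begin{proof}
Let $(S_x, \fn)$ and $(R, \fm)$ be the local rings of $S$ and $S/J$ at $x$, and let $\kappa=\kappa(x)$. The map $\fn/\fn^2 \to \Omega_S(x) \cong \Omega_{S/J}(x)$ is injective by \eqref{eq:inj}, and it factors through the surjection $\fn/\fn^2 \to \fm/\fm^2$. That surjection is therefore an isomorphism. Since $R$ is regular, the composite of the surjections
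\begin{displaymath}
\Sym_{\kappa}(\fn/\fn^2) \to \gr(S_x) \to \gr(R)
\end{displaymath}
is injective. So the second map is injective, which gives $JS_x \subset \bigcap_j \fn^j$.

Let $f \in J$, and let $S' \subset S$ be the subring generated by $B$ and the finitely many variables occurring in $f$. Evaluation at $x$ factors as $S \to \kappa \otimes S' \to \kappa$, where the first map is $S'$-linear and sends each remaining variable to its value at $x$. Let $T$ be the localization of $\kappa \otimes S'$ at the kernel of the second map. Then $T$ is noetherian and $S_x \to T$ is local, so $f$ maps to zero in $T$ by the classical Krull intersection theorem. But $T$ is non-zero and flat over the domain $S'$, so $S' \to T$ is injective. Thus $f=0$.
\end{proof}

\section{Minimal embeddings}

In this section, we prove Theorem~\ref{mainthm2}. Fix a finitely $\GL$-generated $\GL$-algebra $A$, not necessarily reduced, and put $X=\Spec(A)$.

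\begin{definition}
A \defn{chart of level $n$} is a $G(n)$-equivariant surjection of $k$-algebras
\begin{displaymath}
S=B \otimes \Sym(W) \to A[1/h],
\end{displaymath}
where $h \in A_n$, where $B$ is a smooth $k$-domain with trivial action and with $\Omega_B$ free, and where $W$ is a finite length polynomial representation of $G(n)$. The chart is \defn{minimal} at $x \in X$ if $h(x) \ne 0$ and $\Omega_S(x) \to \Omega_A(x)$ is an isomorphism.
\end{definition}

In any chart, $S$ is a polynomial ring over $B$, and so $\Omega_S$ is a free $S$-module.

\subsection{Finite points}

Fix $n$, and write $A=A_n \oplus A_+$. We begin with the points of the copy of $X_n$ cut out by the ideal $A_+$.

\begin{lemma} \label{lem:finite}
If $A_+$ vanishes at $z \in X$, then some chart of level $n$ is minimal at $z$.
\end{lemma}

\begin{proof}
Put $y=z_n$, $\kappa=\kappa(y)=\kappa(z)$, and $Q=A_+/A_+^2$. A derivation from $A$ to a $\kappa$-vector space amounts to a derivation on $A_n$ together with an $A_n$-linear map on $Q$. Hence
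\begin{equation} \label{eq:fiber}
\Omega_A(z)=\Omega_{A_n}(y) \oplus Q(y).
\end{equation}
We choose $W$ to match the second summand and $B$ to match the first.

If the finite length representation $V$ generates $A$, then $V_+$ generates the $A_n$-module $Q$. So the $G(n)$-isotypic decomposition $Q=\bigoplus_{\lambda} Q_{\lambda} \otimes L_{\lambda}$, with $L_{\lambda}$ simple, has finitely many terms, and each $Q_{\lambda}$ is a finitely generated $A_n$-module. Let $W_{\lambda} \subset Q_{\lambda}$ be the $k$-span of a set of elements that gives a basis of $Q_{\lambda}(y)$, and put $W=\bigoplus_{\lambda} W_{\lambda} \otimes L_{\lambda}$. Then $\kappa \otimes W \cong Q(y)$. By Nakayama's lemma for the $Q_{\lambda}$, there is $h \in A_n$ with $h(y) \ne 0$ such that $W$ generates $Q[1/h]$. By semi-simplicity, the inclusion $W \to Q$ lifts to an equivariant map $W \to A_+$. Induction on degree shows that $W$ generates $A[1/h]$ as an $A_n[1/h]$-algebra.

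Next, write $A_n=C/\fa$, with $C$ a polynomial ring in finitely many variables. Choose $q_1, \ldots, q_c \in \fa$ whose differentials form a basis of the kernel of $\Omega_C(y) \to \Omega_{A_n}(y)$. By the Jacobian criterion, $C/(q_1, \ldots, q_c)$ is smooth at $y$. So there is $u \in C$, non-zero at $y$ and divisible by a lift of $h$, such that $B=C[1/u]/(q_1, \ldots, q_c)$ is a smooth domain with $\Omega_B$ free. Replace $h$ by the image of $u$. Then $B \to A_n[1/h]$ is surjective and $\Omega_B(y) \cong \Omega_{A_n}(y)$.

We now have a chart $S=B \otimes \Sym(W) \to A[1/h]$. Since $\Omega_S(z)=\Omega_B(y) \oplus (\kappa \otimes W)$, it is minimal at $z$ by \eqref{eq:fiber}.
\end{proof}

\subsection{The main result}

We now pass to an arbitrary point. The following statement contains Theorem~\ref{mainthm2}.

\begin{theorem} \label{thm:minimal}
For every $x \in X$, there is a chart that is minimal at $x$.
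\end{theorem}

\begin{proof}
Let
\begin{displaymath}
\fp=\{ a \in A \mid \text{$(ga)(x)=0$ for all $g \in \GL$} \}
\end{displaymath}
be the ideal of the orbit of $x$. It is $\GL$-stable, and it is prime. Indeed, if $a,b \notin \fp$ and $m$ is large, then $g \mapsto (ga)(x)$ and $g \mapsto (gb)(x)$ are non-zero $\kappa(x)$-valued polynomial functions on $\GL_m(k)$, and their product is non-zero because $k$ is infinite.

By Proposition~\ref{prop:genfree}, there is $f \in A \setminus \fp$ such that $(\Omega_A/\fp\Omega_A)[1/f]$ is free over $(A/\fp)[1/f]$. Every $\GL$-translate of $f$ has the same property, so by the definition of $\fp$ we may assume $f(x) \ne 0$. Fix $n$ with $f \in A_n$, and let $z \in X$ be the kernel of
\begin{displaymath}
A \to A/A_+=A_n \to \kappa(x_n).
\end{displaymath}
Then $A_+$ vanishes at $z$, and an element of $A_n$ vanishes at $z$ if and only if it vanishes at $x$. In particular, $\fp=\fp_n \oplus \fp_+$ vanishes at $z$.

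By Lemma~\ref{lem:finite}, there is a chart $S \to A[1/h]$ of level $n$ that is minimal at $z$. As $f$ and $h$ lie in $A_n$, each is non-zero at both $x$ and $z$. Thus $x$ and $z$ are points of the spectrum of the domain $D=(A/\fp)[1/fh]$. The chart induces a surjection of free $D$-modules
\begin{displaymath}
\varphi \colon \Omega_S \otimes_S D \to \Omega_A \otimes_A D,
\end{displaymath}
whose fiber at $z$ is injective. Represent $\varphi$ by a matrix. Any finite set of its columns has a maximal minor that is non-zero at $z$, and hence non-zero in $D$. Since $D$ is a domain, $\varphi$ is injective. Therefore $\varphi$ is an isomorphism, and so is its fiber at $x$.
\end{proof}

\begin{example}
The choice of $n$ matters. Let $X$ be the variety of infinite symmetric matrices of rank at most $r$, and let $x$ have rank $r$. Then $z$ is the top left $n \times n$ block of $x$, padded with zeros. If this block has rank less than $r$, the inclusion of $X$ in the space of all symmetric matrices is minimal at $z$ but not at $x$. The condition $f \in A_n$ rules this out.
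\end{example}

\section{The main theorem}

In this section, we prove Theorem~\ref{mainthm} and then recover the existence of the singular locus.

\subsection{The theorem}

By \eqref{eq:sing}, Theorem~\ref{mainthm} is the reduced case of the following statement.

\begin{theorem} \label{thm:main}
Let $A$ be a finitely $\GL$-generated $\GL$-algebra and let $x$ be a point of $X=\Spec(A)$. Each of the conditions (b)--(g) of Theorem~\ref{mainthm} is equivalent to:
\begin{enumerate}[(a)]
\item $X_m$ is smooth at $x_m$ for all $m \gg 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the two cycles
\begin{displaymath}
\text{(b)} \Rightarrow \text{(f)} \Rightarrow \text{(e)} \Rightarrow \text{(d)} \Rightarrow \text{(c)} \Rightarrow \text{(b)}
\qquad \text{and} \qquad
\text{(b)} \Rightarrow \text{(a)} \Rightarrow \text{(g)} \Rightarrow \text{(b)}.
\end{displaymath}

Assume (b). Theorem~\ref{thm:minimal} gives a chart, of some level $n$, that is minimal at $x$. Its kernel is zero by Proposition~\ref{prop:rigid}. Thus $A[1/h] \cong B \otimes \Sym(W)$, which is (f). For $m \ge n$, taking $G(m)$-invariants gives $A_m[1/h] \cong B \otimes \Sym(W^{G(m)})$. This is a smooth $k$-algebra, so (a) holds as well.

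Clearly (f) implies (e). Smooth algebras are formally smooth, and formal smoothness is preserved by adjoining variables and by localizing, so (e) implies (d). The kernel of $K[t]/(t^{m+2}) \to K[t]/(t^{m+1})$ has square zero, so (d) implies (c).

Assume (a), or merely that $X_m$ is smooth at $x_m$ for infinitely many $m$. The ring $R=\cO_{X,x}$ is the direct limit of the rings $R^{(m)}=\cO_{X_m,x_m}$ over these $m$. Hence $\Omega_R$ is the direct limit of the free $R$-modules $R \otimes_{R^{(m)}} \Omega_{R^{(m)}}$. It is therefore flat, which is (g).

Finally, each of (c) and (g) implies (b) by Proposition~\ref{prop:compare}.
\end{proof}

\subsection{An application} \label{ss:app}

Arguing as in \cite[\S 6]{CDS}, we can now deduce the main theorem of \cite{CDD}. Here, and only here, we use that a $\GL$-variety has finitely many irreducible components. This is a consequence of Draisma's noetherianity theorem \cite{draisma}; see \cite{polygeom}.

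\begin{corollary}
Let $X$ be a $\GL$-variety, and let $Z$ be the set of points at which the conditions of Theorem~\ref{thm:main} fail. Then $Z$ is a closed $\GL$-subvariety, and $Z_m$ is the singular locus of $X_m$ for all $m \gg 0$.
\end{corollary}

\begin{proof}
The set $Z$ is closed by (f) and $\GL$-stable by (b). Let $y \in X_m \setminus Z_m$, and let $z \in X$ be its image under the section $X_m \to X$ given by $A \to A/A_+=A_m$. Then $z \notin Z$, so $\cO_{X,z}$ is formally smooth. The same is true of its retract $\cO_{X_m,y}$, and so $X_m$ is smooth at $y$.

Conversely, let $\eta$ be one of the finitely many generic points of $Z$. Since (g) fails at $\eta$, the proof of (a)~$\Rightarrow$~(g) shows that $X_m$ is singular at $\eta_m$ for all $m \gg 0$. The points $\eta_m$ are dense in $Z_m$, so $Z_m$ lies in the singular locus of $X_m$ for all $m \gg 0$.
\end{proof}

\end{document}
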